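# Latin squares with any number of disjoint subsquares

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Fuchs asked which partitions $(h_1,\dots,h_k)$ of $n$ occur as the orders of pairwise disjoint subsquares in a latin square of order $n$. The answer was known for $k\le 5$ and for some special families. We answer the question for every partition, and also when the orders sum to less than $n$. The criterion is a recursion that replaces the two largest orders by their difference. It follows that a realization exists whenever a rational outline square does, which proves a conjecture of Colbourn. We also show that adding a constant to every part preserves realizability.

## 1. Introduction

Fuchs asked which finite quasigroups can be partitioned into subquasigroups of prescribed orders (see [9]). In this paper we determine all the possible orders, working in the language of latin squares.

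**Definition 1.1.** A *subsquare* of a latin square is a subarray that is itself a latin square. Subsquares are *disjoint* if no two have a row, column or symbol in common. For $h_1\ge\dots\ge h_k>0$, an $\mathrm{ILS}(n;h_1,\dots,h_k)$ is a latin square of order $n$ with pairwise disjoint subsquares of orders $h_1,\dots,h_k$. If $\sum h_i=n$, it is a *realization* of the partition $(h_1,\dots,h_k)$.

We write $[k]=\{1,\dots,k\}$, and exponents in a partition denote repeated parts. Heinrich [6] determined the realizable partitions with $k\le4$. Those with at most two distinct parts were determined in [3, 5, 15]. For general $k$, Colbourn found two obstructions.

**Theorem 1.2** ([1]). *If a partition $(h_1,\dots,h_k)$ of $n$ with $k\ge2$ is realizable, then*
$$h_1\le h_3+\dots+h_k \tag{1.1}$$
*and, for all $A\subseteq[k]$,*
$$n^2-\sum_{i=1}^kh_i^2\ge3\Big(\sum_{i\in A}h_i\Big)\Big(\sum_{i\notin A}h_i\Big).\tag{1.2}$$

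Kemp settled the case of five parts, as conjectured by Kuhl, McGinn and Schroeder [14].

**Theorem 1.3** ([10]). *A partition with five parts is realizable if and only if (1.2) holds whenever $|A|=3$.*

Kemp and Lefevre [12] then gave a necessary condition that strengthens Theorem 1.2, and proved it sufficient when all but two parts are equal. In [13] they proved Colbourn's conjecture that a realization exists whenever $h_1=h_2=h_3$. For a second conjecture they obtained rational solutions [12].

**Conjecture 1.4** ([1]). *If $k\ge5$ and $h_1\le(k-2)h_k$, then $(h_1,\dots,h_k)$ is realizable.*

When $\sum h_i<n$, the case $k=1$ is due to Evans [4]. Kemp [11] settled $k\le3$ and the case of equal orders, and proved existence for $n\ge h_1+\sum h_i$.

Our criterion covers all of these situations. It uses the differencing operation that Karmarkar and Karp [8] introduced for number partitioning.

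**Definition 1.5.** A *type* is a list $P=(n;h_1,\dots,h_k)$ with $k\ge0$, $h_1\ge\dots\ge h_k>0$ and $f=n-\sum h_i\ge0$. We set $h_i=0$ for $i>k$, and we regard a partition as a type with $f=0$. For $k\ge2$ let
$$P'=(n-2h_2;\ h_1-h_2,\ h_3,\dots,h_k),$$
with the parts reordered and any zero part deleted. Define
$$\Delta(P)=\begin{cases}0,&k=0,\\ \max\{0,\ (n-h_1)(2h_1-n)\},&k=1,\\ \max\{0,\ \Delta(P')-h_2(n-2h_1-h_2)\},&k\ge2.\end{cases}$$

Divide the rows of a latin square of order $n$ into classes $1,\dots,k,*$ of sizes $h_1,\dots,h_k,f$, and do the same for the columns and the symbols. Call a cell *good* if its row, column and symbol lie in the same class $i\in[k]$. Class $i$ has at most $h_i^2$ good cells, with equality exactly when it forms a subsquare.

**Theorem 1.6.** *An $\mathrm{ILS}(n;h_1,\dots,h_k)$ exists if and only if $\Delta(n;h_1,\dots,h_k)=0$.*

*More generally, for every type $P$ the maximum number of good cells is $\sum h_i^2-\Delta(P)$. It is attained by a latin square in which the classes $2,\dots,k$ form subsquares.*

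For partitions the criterion has other useful forms. Put $Q(P)=\sum h_i^2-n^2/4$. Rational outline squares are defined in Section 2.

**Theorem 1.7.** *For a partition $P=(h_1,\dots,h_k)$ the following are equivalent.*

*(a) $P$ is realizable.*

*(b) Some rational outline square respects $P$.*

*(c) $Q(P)\le Q(R)$ for each $R$ in the sequence $P',P'',\dots$.*

*(d) For all signs $\varepsilon_i=\pm1$ and all partitions of $[k]$ into blocks $B$, the sums $\delta_B=\sum_{i\in B}\varepsilon_ih_i$ satisfy*
$$Q(P)\le\sum_B\delta_B^2-\frac14\Big(\sum_B\delta_B\Big)^2.$$

Condition (c) consists of at most $k-1$ inequalities. The one-block case of (d) is (1.2). The condition of [12] is the case of (d) in which all but two blocks are singletons of the same sign.

**Example 1.8.** The sequence $(5,4,3,2,1)$, $(3,2,1,1)$, $(1,1,1)$, $(1)$ has $\Delta$-values $0,2,0,0$, so $(5,4,3,2,1)$ is realizable. The sequence beginning $(29,26,13,7,3^3)$, $(13,7,3^4)$, $(6,3^4)$ has $\Delta$-values $7,7,0$, so its first member is not realizable.

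The only external result used to prove Theorems 1.6 and 1.7 is Hilton's theorem on outline squares.

## 2. Constructions

Fix a type $P$, with index set $[k]\cup\{*\}$ and $h_*=f$. We work with multisets of ordered triples of indices. For distinct positions $\alpha,\beta\in\{1,2,3\}$, the number of triples with $i$ in position $\alpha$ and $j$ in position $\beta$ is a *load* of the pair $(i,j)$. An index has *degree* $x$ if it occurs exactly $x$ times in each of the three positions.

**Definition 2.1.** An *outline square* for $P$ is a multiset of triples in which every load of every pair $(i,j)$, including $i=j$, equals $h_ih_j$. In a *rational outline square* [10], the multiplicities may be non-negative rationals. Such a square *respects* $P$ if $(i,i,i)$ has multiplicity $h_i^2$ for all $i\in[k]$.

Recording the classes of the row, column and symbol of each cell turns a latin square into an outline square. Good cells give the triples $(i,i,i)$ with $i\in[k]$.

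**Theorem 2.2** (Hilton [7]). *Every outline square arises in this way from a latin square.*

**Definition 2.3.** A triple is *proper* if no index other than $*$ is repeated in it. For $a\in[k]$ and $j\ne a$, the three triples $(a,a,j),(j,a,a),(a,j,a)$ form an *$a$-cluster at $j$*. An outline square has *defect $D$ at $a$* if it consists of proper triples, constant triples and exactly $D$ $a$-clusters.

Such a square contains $h_a^2-D$ copies of $(a,a,a)$, and $h_i^2$ copies of $(i,i,i)$ for every other $i\in[k]$. In particular, defect $0$ at any index means that the square respects $P$.

The next lemma lets us leave one part out of a construction. It is an outline form of Ryser's embedding condition [16]. Choose a part $h_o$, called the *outer part*. We also allow $o$ to be an additional index with $h_o=0$. Let $J$ be the set of all other indices, including $*$, and put
$$d=n-2h_o,\qquad g_*=fd,\qquad g_j=h_j(d-h_j)\quad(j\in J,\ j\ne*).$$
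A multiset of triples on $J$ *fits* if all loads of $(i,j)$ are at most $h_ih_j$ whenever $i\ne j$ or $i=j=*$.

**Lemma 2.4.**

*(a) Let $0\le D\le h_o^2$. An outline square with defect $D$ at $o$ exists if and only if there is a fitting multiset of proper triples on $J$ in which each $j$ has degree $g_j+z_j$, where $z_j\ge0$ and $\sum z_j=D$.*

*(b) Let $a\in J\setminus\{*\}$ and $0\le D\le h_a^2$. An outline square with defect $D$ at $a$ exists if and only if there is a fitting multiset on $J$, consisting of proper triples and at most $D$ $a$-clusters, in which $a$ has degree $g_a+D$ and every other $j$ has degree $g_j$.*

*Proof.* Given the outline square, let $z_j$ be the number of $o$-clusters at $j$, so that $z_j=0$ in (b). Deleting the triples that contain $o$ leaves $j$ with degree
$$h_jn-(2h_jh_o-z_j)=h_jd+z_j.$$
Deleting also the constant triples other than $(*,*,*)$ gives the required multiset.

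Conversely, again take $z_j=0$ in (b). Add $h_j^2$ copies of $(j,j,j)$ for each $j\in J\setminus\{*\}$, except that in (b) we add only $h_a^2-D$ copies of $(a,a,a)$. Now $j$ has degree $h_jd+z_j$, and all loads of $(i,j)$ are at most $h_ih_j$.

Raise each of these loads to $h_ih_j$ by adding triples with $o$ in the remaining position. In (b), this brings the number of $a$-clusters to $D$. Every load of $(j,o)$ is now
$$h_j(n-h_o)-(h_jd+z_j)=h_jh_o-z_j.$$
To finish, add $z_j$ $o$-clusters at each $j$, and $h_o^2-\sum z_j$ copies of $(o,o,o)$. $\square$

Our main tool introduces a new index $2$ by modifying the triples that contain the index $3$.

**Lemma 2.5.** *Let $K$ be a set of indices containing neither $2$ nor $3$. For $\alpha=1,2,3$, let $Y_\alpha$ be a multiset of $y$ proper triples with $3$ in position $\alpha$ and members of $K$ in the other positions. Suppose that in $Y=Y_1\cup Y_2\cup Y_3$ all loads of $(3,j)$ are at most $c_j$, for each $j\in K$. Let $u,v\ge0$ be integers such that either $3(y-v)>2u$, or $u=0$ and $y\ge v$. Then there is a multiset $Y^*$ of proper triples on $K\cup\{2,3\}$ such that:*

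*(i) each $j\in K$ occurs in each position as often as in $Y$, and no load of a pair from $K$ is larger than in $Y$;*

*(ii) $2$ has degree $u+v$, and $3$ has degree $y-v$;*

*(iii) all loads of $(2,j)$ and of $(3,j)$ are at most $c_j$, for each $j\in K$;*

*(iv) all loads of $(2,3)$ are at most $\lceil u/3\rceil$.*

*Proof.* We use two operations. To *relabel* a triple is to change its $3$ to $2$. To *split* it is to replace it by the two triples obtained by changing one or the other of its entries from $K$ to $2$. For example, $(3,a,b)$ splits into $(3,2,b)$ and $(3,a,2)$. Both operations are consistent with (i).

Read positions modulo $3$, and form a directed multigraph on the vertices $(j,\beta)$, where $j\in K$ and $\beta$ is a position. A triple of $Y_\alpha$ is an arc from its entry in position $\alpha+1$ to its entry in position $\alpha+2$.

At each vertex, pair as many incoming arcs as possible with outgoing arcs. The arcs at $(j,\beta)$ then form at most $c_j$ *groups*, each a pair or a single arc. A pair consists of an incoming arc of some $Y_\alpha$ and an outgoing arc of $Y_{\alpha+1}$. Since the $Y_\alpha$ have equal size, the pairings extend to bijections $Y_\alpha\to Y_{\alpha+1}$. Together these form a permutation of $Y$, all of whose cycle lengths are divisible by $3$.

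List the arcs cycle by cycle, starting each cycle in $Y_1$, and split the first $u$ arcs of the list. At most one cycle is partly split. If there is one, let $e^+$ be its first unsplit arc and $e^-$ its last arc. No other unsplit arc is adjacent in its cycle to a split arc.

Put $\mu=\lfloor u/3\rfloor$, and relabel unsplit arcs as in the following table.

| $u$ | split in $Y_1,Y_2,Y_3$ | relabelled in $Y_1,Y_2,Y_3$ | restriction |
|---|---|---|---|
| $3\mu$ | $\mu,\ \mu,\ \mu$ | $v+\mu,\ v+\mu,\ v+\mu$ | leave $e^+\in Y_1$ and $e^-\in Y_3$ unchanged, if they exist |
| $3\mu+1$ | $\mu+1,\ \mu,\ \mu$ | $v+\mu,\ v+\mu+1,\ v+\mu$ | relabel $e^+\in Y_2$, and leave $e^-\in Y_3$ unchanged |
| $3\mu+2$ | $\mu+1,\ \mu+1,\ \mu$ | $v+\mu+1,\ v+\mu+1,\ v+\mu$ | leave $e^+,e^-\in Y_3$ unchanged |

This needs at most $v+2\mu+1$ arcs from each $Y_\alpha$ in the first two rows, and $v+2\mu+2$ in the third. If $u=0$, it needs only $v$. The hypothesis provides enough arcs in every case.

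When $u=3\mu+1$ we make one further change. Let $e=(3,a,b)$ be the last split arc, and replace the triple $(3,2,b)$ produced by it with $(2,3,b)$. The resulting multiset is $Y^*$.

Splitting an arc of $Y_\alpha$ adds one $3$ in position $\alpha$, and one $2$ in each other position. So (ii) and (iv) follow from the table and the further change.

For (iii), it is enough to show that each group at $(j,\beta)$ contributes at most once to each load of $(2,j)$ or $(3,j)$ with $j$ in position $\beta$. Let $\alpha$ and $\lambda$ be the other two positions. At this vertex, an arc of $Y_\alpha$ contributes

- a $3$ in position $\alpha$, if it is unchanged;
- a $2$ in position $\alpha$, if it is relabelled;
- a $3$ in position $\alpha$ and a $2$ in position $\lambda$, if it is split.

Hence a pair can contribute twice to the same load only if one of its arcs is split and the other is relabelled. The only possible such pair is $e,e^+$ at the vertex $(b,3)$, when $u=3\mu+1$. Because of the further change, $e$ there contributes a $2$ in position $1$ and a $3$ in position $2$, while $e^+$ contributes a $2$ in position $2$. These are three different loads. $\square$

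## 3. Necessary conditions

We bound the number of good cells by giving pairs weights whose sum on every triple is non-negative. This is the usual obstruction to fractional triangle decompositions (see [2]). The particular weights extend the inequalities of [1, 12].

**Lemma 3.1.** *Choose signs $\varepsilon_i=\pm1$ for $i\in[k]\cup\{*\}$, and disjoint blocks $B\subseteq[k]\cup\{*\}$ whose union contains $[k]$. Put*
$$\delta_B=\sum_{i\in B}\varepsilon_ih_i,\qquad N=\sum_{i\in[k]\cup\{*\}}\varepsilon_ih_i.$$
*In any rational outline square for $P$, the total multiplicity $M$ of the triples $(i,i,i)$ with $i\in[k]$ satisfies*
$$M\le\frac{n^2-N^2}{4}+\sum_B\delta_B^2.$$

*Proof.* Let $\chi(i,j)=1$ if some block contains both $i$ and $j$, and let $\chi(i,j)=0$ otherwise. Define
$$w(i,j)=\tfrac12(1-\varepsilon_i\varepsilon_j)+2\varepsilon_i\varepsilon_j\chi(i,j),$$
and give the triple $(i,j,l)$ the weight $w(i,j)+w(i,l)+w(j,l)$.

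If the three signs agree, all three terms are non-negative. If $\varepsilon_i=\varepsilon_j=-\varepsilon_l$, the weight is
$$2+2\chi(i,j)-2\chi(i,l)-2\chi(j,l).$$
This is non-negative, since $\chi(i,l)=\chi(j,l)=1$ forces $\chi(i,j)=1$. Each $(i,i,i)$ with $i\in[k]$ has weight $6$. Summing over the outline square gives
$$6M\le3\sum_{i,j}w(i,j)h_ih_j=\tfrac32(n^2-N^2)+6\sum_B\delta_B^2.\qquad\square$$

**Lemma 3.2.** *A latin square of order $n$ has at most $\sum h_i^2-\Delta(P)$ good cells.*

*Proof.* For $k\ge2$ we have $Q(P')-Q(P)=h_2(n-2h_1-h_2)$. Hence
$$Q(P)-\Delta(P)=\min\{Q(P),\ Q(P')-\Delta(P')\}.$$
For a type with a single part $a$, we have $Q-\Delta=\min\{Q,\frac34(a-f)^2\}$. Let $P_0=P,\ P_1=P',\dots,P_m$ be the sequence obtained by differencing until at most one part remains. Then
$$Q(P)-\Delta(P)=\min\{Q(P_0),\dots,Q(P_m),\ \tfrac34(a-f)^2\},\tag{3.1}$$
where the last term is present only if $P_m$ has a part $a$.

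Each term in (3.1) has the form $\sum\delta_B^2-N^2/4$. For $P_0$, take all signs positive and singleton blocks, with $*$ in no block. To pass from $P_j$ to $P_{j+1}$, reverse the signs in the block of the second largest part and merge it with the block of the largest. For the last term, add $*$ to the block of $a$ with a negative sign.

Lemma 3.1 therefore bounds the number of good cells by $n^2/4+Q(P)-\Delta(P)=\sum h_i^2-\Delta(P)$. $\square$

## 4. Sufficient conditions for all $k$

For a type $P$ with $k\ge2$, we write
$$p=h_1,\quad q=h_2,\quad r=h_3,\quad h_0=p-q,\quad s=n-p-q,$$
$$d=n-2p=s-h_0,\qquad\gamma=q(d-q)=q(s-p).$$
Thus $P'$ has order $h_0+s=d+2h_0$, and $\Delta(P)=\max\{0,\Delta(P')-\gamma\}$.

Call a type *balanced* if $2h_1\le n$ and $2(h_1+h_2)\le n+1$. We first collect some bounds on $\Delta$.

**Lemma 4.1.** *Let $P$ be a type.*

*(a) $\Delta(P)\le h_1(n-h_1)$.*

*(b) $\Delta(P)\le h_1(h_1-1)$ unless $P=(2h_1;h_1,h_1)$, in which case $\Delta(P)=h_1^2$.*

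*(c) If $k\ge2$ and $q\le d$, then $\Delta(P')\le r^2$.*

*(d) If $P$ is balanced, then $\Delta(P)=0$.*

*(e) If $3h_1\le n\le4h_1$, then $\Delta(P)\le h_1(4h_1-n)$.*

*Proof.* All parts are immediate for $k\le1$, so let $k\ge2$ and use induction on $k$.

(a) By induction, $\Delta(P')\le h_0s$ if $h_0\ge r$, and $\Delta(P')\le r(h_0+s-r)$ if $h_0<r$. Both bounds are at most $ps$. Hence $\Delta(P')-\gamma\le ps+q(p-s)\le p(q+s)$.

(b) If $h_0\ge r$ and $s>p$, then $\Delta(P)\le\Delta(P')\le h_0^2\le(p-1)^2$. Otherwise put $x=s$ if $h_0\ge r$, and $x=r$ if $h_0<r$. Then $0\le x\le p$, and the bounds in (a) give
$$\Delta(P')-\gamma\le h_0x+q(p-x)=p^2-\big(h_0(p-x)+qx\big).$$
The bracket is at least $p$ unless $h_0=x=0$, which is the stated exception.

(c) If $h_0\le r$, apply (b) to $P'$. If $h_0>r=0$, then $\Delta(P')=0$ because $d\ge0$. If $h_0>r>0$, then $P'$ has the same value of $d$ as $P$, and its second largest part is $r\le d$. So $\Delta(P')\le\Delta(P'')\le h_4^2$ by induction.

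(d) Here $d\ge2q-1$. If $d\ge2q$ or $r<q$, then $\gamma\ge r^2\ge\Delta(P')$ by (c). So suppose that $d=2q-1$ and $r=q$. If $h_0\ge r$, then $P'$ is balanced and $\Delta(P')=0$. Otherwise $P'$ has odd order and largest part $q$, and (b) gives $\Delta(P')\le q(q-1)=\gamma$.

(e) Here $q\le d$, so (c) gives $\Delta(P')-\gamma\le q(r+q-d)\le p(4p-n)$. $\square$

We now construct the outline squares. The second assertion of the next theorem is needed to carry the induction.

**Theorem 4.2.** *Every type $P$ with $k\ge1$ has an outline square with defect $\Delta(P)$ at $1$. If $k\ge2$ and $q\le d$, then it also has one with defect $\Delta(P)$ at $2$.*

*Proof.* We use induction on $(f,k,n)$, ordered lexicographically, and take $h_1$ as the outer part of $P$. Lemma 4.1(b) gives $\Delta(P)\le h_1^2$, as Lemma 2.4(a) requires. When $\Delta(P)=0$, both assertions follow from a fitting multiset of proper triples in which each $j$ has degree $g_j$. We call such a multiset a *solution*.

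Let $k=1$. If $d=n-2h_1\ge0$, then $fd$ copies of $(*,*,*)$ form a solution. If $d<0$, apply Lemma 2.4(a) to the empty multiset, with $z_*=-fd=\Delta(P)$.

Now let $k\ge2$ and $D=\Delta(P')$. Take $h_0$ as the outer part of $P'$, and keep the indices $3,\dots,k,*$ for the rest of $P'$. Then $P$ and $P'$ have the same $d$, and hence the same $g_j$ at these indices. Also $g_2=\gamma$.

**Case 1: $q>d$ and $h_0\ge r$.**

Either $h_0$ is a largest part of $P'$, or $P'$ has no parts. So $P'$ has an outline square with defect $D$ at its outer part. Lemma 2.4(a) gives a fitting multiset of proper triples with degrees $g_j+z_j$, where $\sum z_j=D$.

Regard this as a multiset for $P$. The index $2$ has degree $0=g_2+z_2$, where $z_2=-\gamma>0$. Lemma 2.4(a) now gives defect $D-\gamma=\Delta(P)$ at $1$.

**Case 2: $q\le d$ and $r=0$.**

Here $\Delta(P)=0$ by Lemma 4.1(c), and $f=s\ge d$. Take $\gamma$ copies of each of $(2,*,*)$, $(*,2,*)$ and $(*,*,2)$, together with $fd-2\gamma\ge0$ copies of $(*,*,*)$. This is a solution.

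**Set-up for the remaining cases.**

We may now assume that $r\ge1$, and that $h_0<r$ or $q\le d$. So either $r$ is a largest part of $P'$, or it is the second largest and $r\le d$. By induction, $P'$ has an outline square with defect $D$ at $3$. In particular, $D\le r^2$.

Let $T$ be the multiset given by Lemma 2.4(b), and let $K=\{4,\dots,k,*\}$. Suppose that $T$ has $z_j$ $3$-clusters at $j\in K$, and put $z=\sum z_j\le D$. Let $Y_\alpha$ consist of the proper triples of $T$ with $3$ in position $\alpha$. Each $Y_\alpha$ has size
$$y=g_3+D-2z.$$

To *convert* a $3$-cluster at $j$ *forwards* or *backwards* is to replace it by, respectively,
$$(2,3,j),\ (j,2,3),\ (3,j,2)\qquad\text{or}\qquad(3,2,j),\ (j,3,2),\ (2,j,3).$$
Either conversion raises the degree of $2$ by one and lowers that of $3$ by one. The two conversions contribute to different loads of $(2,3)$.

**Case 3: $D\ge\gamma$.**

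We claim that $\gamma\le g_3$. Indeed $\gamma-g_3=(q-r)(d-q-r)$. If this were positive, then $d>q+r$, and so $\gamma>g_3>r^2\ge D$.

In this case we only change occurrences of $3$ to $2$. Every load of $(2,j)$ with $j\in K$ is therefore at most $rh_j\le qh_j$, and every load of $(2,3)$ is at most $z\le qr$. Thus our multisets will fit.

For the first assertion, convert all clusters forwards, and relabel $\max\{0,\gamma-z\}$ triples in each $Y_\alpha$. This is possible because $\gamma-z\le g_3-z\le y$. All triples are now proper. The indices $2$ and $3$ have degrees
$$\max\{\gamma,z\}\ge g_2\qquad\text{and}\qquad g_3+D-\max\{\gamma,z\}\ge g_3.$$
The total excess is $D-\gamma=\Delta(P)$, so Lemma 2.4(a) applies.

For the second assertion, suppose that $q\le d$, so that $0\le\gamma\le g_3$. Put $w=\max\{0,z-g_3\}$. Then
$$w\le z,\qquad w\le D-\gamma,\qquad 0\le D-z-w\le y.$$
Starting again from $T$, turn $w$ of the $3$-clusters into $2$-clusters, convert the other $z-w$ forwards, and relabel $D-z-w$ triples in each $Y_\alpha$. Now $3$ has degree $g_3$, and $2$ has degree $D=g_2+\Delta(P)$. There are $w\le\Delta(P)\le q^2$ $2$-clusters, so Lemma 2.4(b) applies with $a=2$.

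**Case 4: $D<\gamma$ and $d\le4r$.**

Here $\Delta(P)=0$. If $d\ge4r-1$, then $P'$ is balanced. So by Lemma 4.1(d),
$$D>0\quad\text{implies}\quad d\le4r-2.\tag{4.1}$$

We apply Lemma 2.5 with
$$c_j=rh_j-z_j,\qquad u=\gamma-D,\qquad v=D-z.$$
Since $y-v=g_3-z\ge g_3-D$, its hypothesis follows from $3g_3>2\gamma+D$. This inequality is clear if $\gamma\le g_3$. Otherwise $d>q+r>2r$, and
$$3g_3-2\gamma\ge3r(d-r)-\tfrac12d^2=r^2+\tfrac12(d-2r)(4r-d).$$
The right side exceeds $D$: if $d<4r$ this holds because $D\le r^2$, and if $d=4r$ it holds by (4.1).

Replace $Y$ by $Y^*$ in $T$. Convert $\lceil z/2\rceil$ clusters forwards and the rest backwards. All triples are now proper. The index $2$ has degree $u+v+z=g_2$, and $3$ has degree $y-v+z=g_3$. For $j\in K$, the loads of $(2,j)$ and $(3,j)$ are at most $c_j+z_j=rh_j$.

The loads of $(2,3)$ are at most $\lceil u/3\rceil+\lceil D/2\rceil$. So we have a solution provided that
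$$3\lceil D/2\rceil-D\le3qr-\gamma.\tag{4.2}$$
The right side equals $q(3r+q-d)\ge r(4r-d)\ge0$, which settles $D=0$.

If $D>0$, the left side of (4.2) is at most $\max\{2,D\}$, and $r(4r-d)\ge2$ by (4.1). It remains to show that $D\le r(4r-d)$. For $d\le3r$ this follows from $D\le r^2$. For $d>3r$, the type $P'$ is not balanced, so $h_0<r$ and $d+2h_0\le4r$. Lemma 4.1(e) then gives $D\le r(4r-d-2h_0)$. This proves (4.2).

**Case 5: $D<\gamma$ and $d>4r$.**

Again $\Delta(P)=0$, and $q<d$ because $\gamma>0$. We make three reductions before the main construction.

*First reduction: $f=0$.* If $f>0$, add $f$ parts of size $1$ to obtain a partition $P^+$. It has the same $p,q,r,d$ as $P$, so $(P^+)'$ is balanced and $\Delta(P^+)=0$. By induction $P^+$ is realizable, and its realization is an ILS of type $P$.

*Second reduction: $q\le d/2$.* If $q>d/2$, consider the partition with parts
$$s-q,\quad d-q,\quad h_3,\dots,h_k.$$
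Its order is $2(s-q)+d<n$. It is balanced, since $d-q\le s-q$, $d-q<d/2$ and $r<d/4$. So it is realizable by induction.

With $s-q$ as its outer part, it has the same $d$ as $P$. It also has the same $g_j$, because $(d-q)\big(d-(d-q)\big)=\gamma$. As $d-q<q$, a solution for this partition is a solution for $P$.

From now on, put
$$\sigma=h_4+\dots+h_k=d+h_0-r.$$

*Third reduction: $\sigma\le3r^2+1$.* Suppose that $\sigma\ge3r^2+2$. Then $\sigma>r(r+1)$, so three of $h_4,\dots,h_k$ have a common value $h\le r$. Replace them by one part $3h$ to obtain a partition $\widehat P$.

If $6h\le d+1$, then $\widehat P$ is balanced. Otherwise $4r<d\le6r-2$, so $r\ge2$ and
$$h_0=\sigma+r-d\ge3r^2-5r+4\ge3r.$$
In that case the two largest parts of $\widehat P$ are $p$ and $3h$, where $3h<d$. The two largest parts of $\widehat P'$ are $p-3h\ge q$ and $q\le d/2$, so $\widehat P'$ is balanced.

In both cases $\Delta(\widehat P)=0$, so $\widehat P$ is realizable by induction. Replace its subsquare of order $3h$ by a realization of $(h,h,h)$, namely the direct product of an idempotent latin square of order $3$ with a latin square of order $h$. This realizes $P$.

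*The main construction.* We now have $3r^2<g_3\le g_2$. Define
$$\ell=\min\Big\{\Big\lfloor\frac{g_2+g_3}{\sigma}\Big\rfloor,\ \Big\lceil\frac d2\Big\rceil-r\Big\},\qquad u=g_2+g_3-\ell\sigma,\qquad t=h_0-r+2\ell.$$
We claim that
$$0\le u\le3qr,\qquad2u<3g_3,\qquad r-h_0\le\ell\le q+r.\tag{4.3}$$

If $\ell$ is the first term of the minimum, then $0\le u\le\sigma-1\le3r^2$, which gives the claims about $u$. Otherwise put $x=d-4r\ge1$. Then $\ell\ge r+x/2$ and $\sigma\ge d-r=3r+x$, so
$$0\le u\le g_2-\tfrac12x(3r+x).$$
Now
$$g_2=3qr+rx+(q-r)(x-q)\le3qr+rx+x^2/4,$$
which gives $u\le3qr$. Also $g_2\le d^2/4$ gives $u\le4r^2+rx/2<\frac32g_3$.

For the bounds on $\ell$, note first that $g_2+g_3\le(q+r)\sigma$. Next, $\lceil d/2\rceil-r>r$. Finally, if $h_0<r$, then $g_3\ge(r-h_0)(d-r+h_0)=(r-h_0)\sigma$. This proves (4.3), and in particular $t\ge\ell\ge0$.

Consider the partition with parts $t,h_4,\dots,h_k$. Its order is
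$$\sigma+t=d+2(h_0+\ell-r)>4r,$$
and $\sigma-t=d-2\ell\ge2r-1$. So it is balanced, and by induction it has a realization $L$. With $t$ as the outer part, $L$ gives a fitting multiset $T_0$ of proper triples in which $j$ has degree $h_j(d-2\ell-h_j)$.

Group the rows, columns and symbols of the outer class of $L$ into $t$ *layers*, each consisting of one row, one column and one symbol. Outside the outer subsquare, each of these three occurs in $\sigma$ cells.

To *give* a layer to $i\in\{2,3\}$, add the $3\sigma$ corresponding triples to $T_0$, with the outer index replaced by $i$. These triples are proper. They add $\sigma$ to the degree of $i$, add $2h_j$ to the degree of each $j\ge4$, and add $h_j$ to each load of $(i,j)$. Loads of pairs from $K$ stay within their bounds, since they never exceed the loads in $L$.

Put $b=\min\{r,\ell\}$. Give $b$ layers to $3$, and $\ell-b$ other layers to $2$. Every $j\ge4$ now has degree $g_j$.

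Let $m=\min\{b,\ q-\ell+b\}$, which is non-negative by (4.3). We apply Lemma 2.5 to the triples of $m$ of the layers given to $3$, with $u$ as above and
$$y=m\sigma,\qquad c_j=mh_j,\qquad v=b\sigma-g_3.$$

We check its hypotheses. If $b=r$, then $v=rh_0\ge0$. If $b=\ell<r$, then $\ell$ is the first term of its minimum, so $u\le3r^2$ and $v=g_2-u>0$. If $m=b$, then $3(y-v)=3g_3>2u$. If $m<b$, then $y-v=q\sigma-g_2+u\ge u$. So the lemma applies.

Afterwards $3$ has degree $(b-m)\sigma+y-v=g_3$, and $2$ has degree $(\ell-b)\sigma+u+v=g_2$. For $j\ge4$, the loads of $(3,j)$ are at most $bh_j\le rh_j$, and those of $(2,j)$ are at most $(\ell-b+m)h_j\le qh_j$. The loads of $(2,3)$ are at most $\lceil u/3\rceil\le qr$. We have a solution, and the induction is complete. $\square$

*Proof of Theorem 1.6.* The case $k=0$ is trivial. Otherwise Theorems 4.2 and 2.2 give a latin square with $\sum h_i^2-\Delta(P)$ good cells in which the classes $2,\dots,k$ form subsquares. By Lemma 3.2, no latin square has more good cells. An ILS of type $P$ exists exactly when this maximum is $\sum h_i^2$. $\square$

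*Proof of Theorem 1.7.* Clearly (a) implies (b), and Lemma 3.1 shows that (b) implies (d). The proof of Lemma 3.2 shows that (c) is a special case of (d). When $f=0$, the last term of (3.1) equals $Q(P_m)$. So (c) gives $\Delta(P)=0$, and (a) follows from Theorem 1.6. $\square$

We record three consequences.

**Corollary 4.3.** *Conjecture 1.4 is true.*

*Proof.* Kemp and Lefevre [12] proved that if $k\ge5$ and $h_1\le(k-2)h_k$, then some rational outline square respects $(h_1,\dots,h_k)$. Apply Theorem 1.7. $\square$

**Corollary 4.4.** *Every partition of $n$ with $2(h_1+h_2)\le n+1$ is realizable.*

*Proof.* This is trivial for $k=1$, and otherwise follows from Lemma 4.1(d) and Theorem 1.6. $\square$

The bound cannot be raised to $n+2$, since $\Delta=1$ for the partition $(a,a,a-1,a-1)$ with $a\ge2$.

**Corollary 4.5.** *A partition with six parts is realizable if and only if it satisfies (1.1) and (1.2).*

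*Proof.* Necessity is Theorem 1.2. For sufficiency we check Theorem 1.7(c). Condition (1.1) says that $Q(P)\le Q(P')$. Condition (1.2) says that $Q(P)\le\frac34N^2$ for every signed sum $N=\sum\pm h_i$.

Each of $P'',P''',\dots$ has at most four parts $a_1,\dots,a_4$, where we pad with zeros. Its $Q$-value is the average of $\frac34(a_1+a_2-a_3-a_4)^2$ over the three ways of pairing these parts. Each expression being squared is a signed sum of the $h_i$, so this average is at least $Q(P)$. $\square$

Corollary 4.5 does not extend to seven parts. The partition $(29,26,13,7,3^3)$ of Example 1.8 satisfies (1.1), and it satisfies (1.2) because $Q=-2$.

## 5. Adding a constant to every part

Kemp [10] proved that a realizable partition with five parts stays realizable when a constant is added to each part, and suggested that the same holds with more parts. We confirm this.

**Theorem 5.1.** *If $(h_1,\dots,h_k)$ is realizable, then so is $(h_1+c,\dots,h_k+c)$ for every positive integer $c$.*

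*Proof.* For $k\le3$ the realizable partitions are $(a)$ and $(a,a,a)$, so let $k\ge4$. For a vector $x$ of $k$ positive reals, put $n=\sum x_i$. For each choice of signs and blocks, put $\delta_B=\sum_{i\in B}\varepsilon_ix_i$, $N=\sum_B\delta_B$ and
$$F(x)=\sum_B\delta_B^2-\frac{N^2}4-\sum_ix_i^2+\frac{n^2}4.$$
By Theorem 1.7, an integer vector is realizable exactly when all these quadratic forms are non-negative on it. In particular, they are non-negative at $h$ and at the all-ones vector $\mathbf 1$, which is balanced.

Suppose that the theorem fails. Let $t_0$ be the infimum of those $t\ge0$ for which some form is negative at $h+t\mathbf1$, and put $x=h+t_0\mathbf1$. Every form is non-negative at $x$, and some form $F$ vanishes at $x$ and is negative at points $x+\tau\mathbf1$ with $\tau>0$. Since $F(\mathbf1)\ge0$, the derivative of $F$ at $x$ in the direction $\mathbf1$ is negative. This derivative is $\sum c_i-2n$, where
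$$c_i=\frac n2+\varepsilon_i\Big(2\delta_B-\frac N2\Big)\qquad(i\in B).$$
We obtain a contradiction by showing that $\sum c_i\ge2n$.

No change of signs or blocks can decrease $F(x)$. Reversing the signs in a single block shows that all non-zero $\delta_B$ have the same sign, so we may assume that every $\delta_B\ge0$. Call a block *mixed* if it contains both signs. Two indices of opposite sign in one block satisfy $c_i+c_j=n$. A block that is not mixed is a positive singleton, since otherwise dividing it would decrease $F(x)$.

**At least two of the $\delta_B$ are positive.** Reversing a block $B'$ and merging it with $B$ changes $F(x)$ by $\delta_{B'}(N-2\delta_B-\delta_{B'})$. Hence $2\delta_B<N$ for every $B$. It follows that there are at least three blocks and that every $c_i\ge0$.

If two blocks are mixed, then $\sum c_i\ge2n$. If none is mixed, then $F$ is identically zero, which is impossible. If exactly one block $B$ is mixed, it contributes at least $n$. There are then at least two singletons $\{i\}$, each with $c_i=(n-N)/2+2x_i$. Together the singletons contribute at least $n-N+2(N-\delta_B)\ge n$.

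**At most one $\delta_B$ is positive.** Here $F(x)=0$ reads $\frac34N^2=\sum x_i^2-n^2/4$. One of the forms is $x_2(n-2x_1-x_2)$, so $x_2\le\min\{x_1,\ n-2x_1\}$. Thus $x_1<n/2$ and
$$\sum x_i^2\le x_1^2+x_2(n-x_1)\le n^2/3.$$
It follows that $N\le n/3$, and so every $c_i\ge(n-3N)/2\ge0$.

If $N=0$, then $\sum c_i=kn/2\ge2n$. Otherwise let $B$ be the block with $\delta_B=N$. Each positive index of $B$ has $c_i=(n+3N)/2$. If there are two such indices, then they and any two others contribute at least $2n$.

If there is only one, then $B\ne[k]$, because $x_1<n/2$. Any other block has sum zero and so is mixed. Two of its indices of opposite sign, the positive index of $B$, and any fourth index then contribute at least $2n$. $\square$
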